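\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\W}{\bm{W}}
\newcommand{\F}{\bm{F}}
\newcommand{\G}{\bm{G}}
\newcommand{\V}{\bm{V}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\br}{\bm{r}}
\newcommand{\bff}{\bm{f}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
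\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof for a nonlocal filament evolution]{A nonlocal filament evolution: a short proof of global existence and convergence to resistive force theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Ohm's nonlocal model for a closed, inextensible elastic filament of radius $\epsilon$ in a 3D Stokes fluid. Ohm showed that the model is globally well-posed in the energy space and that it converges to resistive force theory as $\epsilon\to0$. We give a short proof of both theorems. Solutions are constructed globally in time by minimizing movements. Uniqueness and convergence then follow from a single stability estimate whose constants do not depend on $\epsilon$. The argument needs no local existence theory, no extraction of a principal linear part, and no solution of the nonlocal tension equation. It also improves the rate of convergence in $L^\infty_tH^2_s$ from $\abs{\log\epsilon}^{-1/2}$ to $\abs{\log\epsilon}^{-1}$.
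\end{abstract}

\maketitle

\tableofcontents

\setlength{\parskip}{4pt}
\section{Introduction}
We study the relaxation of a closed elastic filament of radius $\epsilon>0$ in a viscous fluid. Its centerline $\X(s,t)\in\R^3$ is parameterized by arclength $s\in\T=\R/\Z$ and moves according to a law of the form
\begin{equation}\label{eq:general}
\X_t=-\mc L(\X)\big[(\X_{sss}-\tau\X_s)_s\big]\,,\qquad \abs{\X_s}=1\,.
\end{equation}
The bracket contains the Euler--Bernoulli force, in which the tension $\tau(s,t)$ is an unknown multiplier for the arclength constraint. The fluid enters only through the linear force-to-velocity map $\mc L(\X)$.

The classical choice of this map is \emph{resistive force theory} \cite{GH},
\begin{equation}\label{eq:LRFT}
\mc L_{\epsilon,\rm RFT}(\X)=\frac{\abs{\log\epsilon}}{4\pi}({\bf I}+\X_s\otimes\X_s)\,,
\end{equation}
for which Albritton and Ohm \cite{AO} proved global well-posedness. A much finer choice is the slender body Neumann-to-Dirichlet map of Mori, Ohm, and Spirn \cite{MOS}, defined through a Stokes problem outside the filament. The resulting evolution is locally well-posed \cite{OhmFBP}. In \cite{Ohm}, Ohm introduced a map $\overline{\mc L}_\epsilon$ lying between these two, built from the Neumann-to-Dirichlet symbols of a straight cylinder. The two theorems of that paper state that \eqref{eq:general} with this map is globally well-posed, and that its solutions approach those of resistive force theory as $\epsilon\to0$.

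The purpose of this paper is to derive both theorems from a few elementary estimates. The proofs are self-contained, apart from the textbook facts listed in section \ref{subsec:prelim} and standard formulas for Bessel functions.

\subsection{The force-to-velocity map}
We write $\P_{\X_s}=\X_s\otimes\X_s$ and $\P_{\X_s}^\perp={\bf I}-\P_{\X_s}$, and we let $T_m$ be the Fourier multiplier on $\T$ with symbol $m(k)$, $k\in\Z$.

\begin{definition}[Force-to-velocity map \cite{Ohm}]\label{def:L}
For $\epsilon>0$, set
\begin{equation}\label{eq:Ldef}
\overline{\mc L}_\epsilon(\X)=\P_{\X_s}T_{m_\epsilon^{\rm t}}\P_{\X_s}+\P_{\X_s}^\perp T_{m_\epsilon^{\rm n}}\P_{\X_s}^\perp\,.
\end{equation}
For $k\ne0$, with $z=2\pi\epsilon\abs k$ and $K_\nu=K_\nu(z)$ the modified Bessel functions of the second kind,
\begin{equation}\label{eq:symbols}
m_\epsilon^{\rm t}(k)=\frac{2K_0K_1+z(K_0^2-K_1^2)}{4\pi zK_1^2}\,,\qquad
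m_\epsilon^{\rm n}(k)=\frac{2K_0K_1K_2+z\big(K_1^2(K_0+K_2)-2K_0^2K_2\big)}{2\pi z\big(4K_1^2K_2+zK_1(K_1^2-K_0K_2)\big)}\,.
\end{equation}
The zero modes are $m_\epsilon^j(0)=\mu_j\abs{\log\epsilon}$ for $j={\rm t},{\rm n}$, where $\mu_{\rm t}=\frac1{2\pi}$ and $\mu_{\rm n}=\frac1{4\pi}$.
\end{definition}

\subsection{Main theorem statements}
The evolution under study is
\begin{equation}\label{eq:evolution}
\X_t=-\overline{\mc L}_\epsilon(\X)\big[(\X_{sss}-\tau\X_s)_s\big]\,,\qquad \abs{\X_s}=1\,.
\end{equation}
A \emph{solution} on $[0,T]$ is a pair $\X\in C_tH^2_s\cap L^2_tH^{7/2}_s$, $\tau\in L^1_tH^{1/2}_s$ that satisfies \eqref{eq:evolution} in the sense of distributions. For such a pair the right hand side lies in $L^1_tH^{1/2}_s$, by Lemma \ref{lem:operator} below. Initial curves are always parameterized by arclength.

In section \ref{sec:GWP} we prove the following result, which contains \cite[Theorem 1.2]{Ohm}.

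\begin{theorem}[Global well-posedness]\label{thm:GWP}
For every $\epsilon>0$ and every initial curve $\X^{\rm in}\in H^2(\T)$, equation \eqref{eq:evolution} has exactly one global solution
\[
\X\in C([0,\infty);H^2)\cap L^2_{\rm loc}([0,\infty);H^{7/2})
\]
with $\X(0)=\X^{\rm in}$. It satisfies $\norm{\X_{ss}(t)}_{L^2}\le\norm{\X^{\rm in}_{ss}}_{L^2}$. On each interval $[0,T]$, the map $\X^{\rm in}\mapsto\X$ is Lipschitz from bounded sets of initial curves in $H^2$ into $C_tH^2_s\cap L^2_tH^{7/2}_s$.
\end{theorem}

To take $\epsilon\to0$, we replace $t$ by the rescaled time $\abs{\log\epsilon}\,t$. The resistive force theory evolution then becomes
\begin{equation}\label{eq:RFT}
\Y_t=-\frac1{4\pi}({\bf I}+\Y_s\otimes\Y_s)(\Y_{sss}-\sigma\Y_s)_s\,,\qquad\abs{\Y_s}=1\,,
\end{equation}
with tension $\sigma\in L^1_tH^1_s$. For data in $H^4$, this equation has a unique global solution, which belongs to $C_tH^4_s\cap L^2_tH^6_s$ on bounded time intervals (\cite{AO}; see \cite[section 1.2]{Ohm}). As in \cite{Ohm}, we take this solution as given. In section \ref{sec:RFT} we prove:

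\begin{theorem}[Convergence to resistive force theory]\label{thm:RFT}
Let $0<T<\infty$ and $0<\epsilon\le\frac12$. Let $\Y\in C_tH^4_s\cap L^2_tH^5_s$ solve \eqref{eq:RFT} on $[0,T]$, and let $\X$ be the solution of \eqref{eq:evolution}, in rescaled time, with the same initial curve. Then
\begin{equation}\label{eq:rate}
\norm{\X-\Y}_{L^\infty_tH^2_s}+\norm{\X-\Y}_{L^2_tH^{7/2}_s}\le \frac{C}{\abs{\log\epsilon}}\,,
\end{equation}
where $C$ depends only on $T$ and $\norm{\Y}_{L^\infty_tH^4_s\cap L^2_tH^5_s}$.
\end{theorem}

Since $\abs{\log\epsilon}\ge\log2$, the bound \eqref{eq:rate} implies the estimate of \cite[Theorem 1.3]{Ohm},
\[
\norm{\X-\Y}_{L^\infty_tH^2_s}+\abs{\log\epsilon}^{1/2}\norm{\X-\Y}_{L^2_t\dot H^{7/2}_s}\le C\abs{\log\epsilon}^{-1/2}\,,
\]
and improves its first term by a factor of $\abs{\log\epsilon}^{-1/2}$.

Both proofs rest on reading the tension off from the force. If $\F=(\X_{sss}-\tau\X_s)_s$, then dotting $\F$ with $\X_s$ and pairing $\F$ with $\X$ give, respectively,
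\begin{equation}\label{eq:idea}
\tau_s=-\X_s\cdot\F-\tfrac32\big(\abs{\X_{ss}}^2\big)_s\,,\qquad \int_\T\tau\,ds=\ip{\F}{\X}-\norm{\X_{ss}}_{L^2}^2\,.
\end{equation}
The force is the quantity that the dissipation controls, and the fluid does not appear in \eqref{eq:idea}. Bounds obtained in this way are therefore automatically independent of $\epsilon$. To compare two curves, we test the equation for their difference against a \emph{relative force}, for which an analogue of \eqref{eq:idea} holds. This gives one stability estimate, Proposition \ref{prop:stability}, which is applied once for uniqueness and once for convergence.

\subsection{Connection with earlier work}
The proof in \cite{Ohm} solves a nonlocal elliptic equation for $\tau$ and shows that the solution is Lipschitz in the curve. It then splits a linear principal part off $\overline{\mc L}_\epsilon\p_s^4$, runs a contraction argument, and continues the local solution. For convergence, it compares the tension equations of the two models. None of these steps is needed here. Tension equations and fixed point arguments are also the basis of the local theories in \cite{OhmFBP} and, for an open filament in a planar fluid, in \cite{Zhou}.

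We do borrow several ideas. From \cite{Ohm} we take the energy method in $H^2$ and the use of the constraint to lower the order of $\X_s\cdot\X_{ssss}$. Recovering the top derivative of the curve from the dissipation is done for a single curve in \cite[section 3.5]{Ohm}, following \cite{Koiso,Oelz,AO}; our Lemma \ref{lem:tension} is a version for two curves that also controls the tension. Minimizing movements are due to De Giorgi (see \cite{AGS}), and a scheme of this kind was applied to filament models by Oelz and Schmeiser \cite{OS}. The stability estimate is in the spirit of the relative energy method \cite{Dafermos}. Its closest relative among inextensible flows is the $H^2$ error analysis of Bartels, Deckelnick, and Schneider \cite{BDS} for the local $L^2$ flow, which also corrects the test function for the constraint and expresses the multiplier through the velocity. Finally, the symbols \eqref{eq:symbols} were computed and estimated by Mori and Ohm \cite{MO}. We rederive the few bounds that we use.

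\section{Multiplier and operator bounds}
We first fix notation. We then collect in Lemma \ref{lem:operator} everything that the later sections need to know about the fluid.

\subsection{Preliminaries}\label{subsec:prelim}
Let $\ell=\abs{\log\epsilon}$ if $\epsilon\le\frac12$, and $\ell=1$ otherwise. Theorem \ref{thm:GWP} is unaffected by a rescaling of time, so from now on we use the time $\ell t$, still denoted by $t$. Equation \eqref{eq:evolution} becomes
\begin{equation}\label{eq:rescaled}
\X_t=-L(\X)\F\,,\qquad \F=(\X_{sss}-\tau\X_s)_s\,,\qquad L=\ell^{-1}\overline{\mc L}_\epsilon\,.
\end{equation}
The operator $L$ has the form \eqref{eq:Ldef} with symbols $a^j=m_\epsilon^j/\ell$. The operator $L_0(\Y)=\frac1{4\pi}({\bf I}+\Y_s\otimes\Y_s)$ in \eqref{eq:RFT} has the same form, with the constant symbols $\mu_j$.

We set
\[
\mc M=\{\X\in H^2(\T;\R^3):\abs{\X_s}=1\}\,,\qquad \mc M_R=\{\X\in\mc M:\norm{\X_{ss}}_{L^2}\le R\}\,.
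\]
Constants $c,C>0$ may depend on $R$, and are \emph{uniform in} $\epsilon\in(0,\frac12]$. For $\epsilon>\frac12$ they may depend on $\epsilon$. Constants $C_\epsilon$ may always depend on $\epsilon$. For two curves $\X,\Y$ we abbreviate
\[
\W=\X-\Y\,,\qquad \bu=\X_s\,,\qquad \bv=\Y_s\,,\qquad \bw=\bu-\bv\,.
\]
Note that $\bu,\bv,\bw$ have mean zero. The $L^2(\T)$ pairing and its extension by duality are written $\ip{\cdot}{\cdot}$, and $\norm f_{H^\alpha}^2=\sum_k\max(1,\abs k)^{2\alpha}\abs{\wh f(k)}^2$.

We use four standard facts. The first is the product estimate
\begin{equation}\label{eq:product}
\norm{fg}_{H^\alpha}\le C\norm f_{H^\gamma}\norm g_{H^\alpha}\,,\qquad \gamma>\tfrac12\,,\quad\abs\alpha\le\gamma\,.
\end{equation}
In particular, for $\X\in\mc M_R$, multiplication by $\bu$, $\P_{\bu}$, or $\P_{\bu}^\perp$ has norm at most $C$ on $H^\alpha$ for $\abs\alpha\le1$. The second is interpolation, mainly in the forms
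\begin{equation}\label{eq:interp}
\norm f_{H^{3/2}}\le\norm f_{H^1}^{2/3}\norm f_{H^{5/2}}^{1/3}\,,\qquad
\norm f_{H^{7/4}}\le\norm f_{H^1}^{1/2}\norm f_{H^{5/2}}^{1/2}\,.
\end{equation}
The third is the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}: if $\V\in L^2_tH^{7/2}_s$ and $\V_t\in L^2_tH^{1/2}_s$, then $\V\in C_tH^2_s$, and $\norm{\V_{ss}}_{L^2}^2$ is absolutely continuous with derivative $2\ip{\V_t}{\V_{ssss}}$. The fourth is the Lagrange multiplier rule \cite[section 9.3]{Luenberger}: if $J$ is a $C^1$ functional, $\Phi$ is a $C^1$ map between Banach spaces, $x$ minimizes $J$ on $\{\Phi=0\}$, and $D\Phi(x)$ is onto, then $DJ(x)+\tau\circ D\Phi(x)=0$ for some continuous linear functional $\tau$.

Finally, if $\abs{\bu}$ is constant, then
\begin{equation}\label{eq:constraint}
\bu\cdot\bu_{ss}=-\abs{\bu_s}^2\,,\qquad \bu\cdot\bu_{sss}=-\tfrac32\big(\abs{\bu_s}^2\big)_s\,,\qquad \bu\cdot\bu_t=0\,.
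\end{equation}
By the Leibniz rule, the first identity holds in $H^{-1}$ for $\bu\in H^1$, and the second holds in $H^{-1/2}$ for $\bu\in H^{5/2}$. The third holds for a.e.\ $t$ if $\bu\in C_tH^1_s$ and $\bu_t\in L^1_tH^{-1}_s$. To see this, divide $(\bu(t+h)-\bu(t))\cdot(\bu(t+h)+\bu(t))=0$ by $h$ and let $h\to0$.

\subsection{Multiplier bounds}
\begin{lemma}[Multiplier bounds]\label{lem:mult}
For $j={\rm t},{\rm n}$, we have $0\le a^j(k)\le C$ for all $k$, and
\[
c\abs k^{-1}\le a^j(k)\le C_\epsilon\abs k^{-1}\qquad\text{for }k\neq0\,.
\]
If $\epsilon\le\frac12$, then also $\abs{a^j(k)-\mu_j}\le C\ell^{-1}\log(2+\abs k)$ for all $k$.
\end{lemma}

\begin{proof}
The claims are clear for $k=0$. For $k\ne0$, the symbols are continuous functions of $z\in(0,\infty)$ alone. All Bessel function formulas below are in \cite[sections 10.29, 10.31, 10.32, 10.40]{DLMF}. Put $p=K_0/K_1$ and $d=K_0K_2/K_1^2-1$. The recurrence $K_2=K_0+2K_1/z$ turns \eqref{eq:symbols} into
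\[
m_\epsilon^{\rm t}=\frac d{4\pi}\,,\qquad m_\epsilon^{\rm n}=\frac{2+d-zpd}{\pi(8+4zp-z^2d)}\,,\qquad\text{where}\quad zd=2p-z(1-p^2)\,.
\]
The formula $K_\nu(z)=\int_0^\infty e^{-z\cosh x}\cosh(\nu x)\,dx$ shows that $0<p<1$. Together with the Cauchy--Schwarz inequality and $\cosh^2x<\cosh2x$, it also shows that $d>0$. Hence $0<zd<2p<2$, and both symbols are positive.

As $z\to0$ we have $p/z=\log(1/z)+O(1)$, so that $d=2\log(1/z)+O(1)$ and $m_\epsilon^j=\mu_j\log(1/z)+O(1)$. As $z\to\infty$ we have $p=1-\frac1{2z}+O(z^{-2})$, so that $zd\to1$, $zm_\epsilon^{\rm t}\to\frac1{4\pi}$, and $zm_\epsilon^{\rm n}\to\frac1{3\pi}$. Consequently, with absolute constants,
\begin{equation}\label{eq:compare}
c\,b_k\le m_\epsilon^j(k)\le C\,b_k\,,\qquad \abs{m_\epsilon^j(k)-\mu_jb_k}\le C\,,\qquad b_k:=\log\Big(1+\frac1{\epsilon\abs k}\Big)\,.
\end{equation}
It remains to note that
\[
\frac{b_1}{\abs k}\le b_k\le\min\Big(b_1,\frac1{\epsilon\abs k}\Big)\,,\qquad 0\le b_1-b_k\le\log\abs k\,,
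\]
where the first bound is Bernoulli's inequality, and that $\ell\le b_1\le\ell+\log2\le2\ell$ when $\epsilon\le\frac12$.
\end{proof}

By \eqref{eq:compare}, the symbols are only of order one for $\abs k\approx(2\pi\epsilon)^{-1}$. The lower bound $m_\epsilon^j\ge c\abs{\log\epsilon}$ stated in \cite[Lemma 2.1]{Ohm} for all $\abs k<(2\pi\epsilon)^{-1}$ therefore does not hold uniformly in $\epsilon$. The weaker bound of Lemma \ref{lem:mult} suffices here.

\subsection{Operator bounds}
\begin{lemma}[Operator bounds]\label{lem:operator}
Let $\X,\Y\in\mc M_R$. The operator $L(\X)$ is symmetric and satisfies
\begin{align}
\norm{L(\X)\bff}_{H^{1/2}}&\le C_\epsilon\norm\bff_{H^{-1/2}}\,,&
\norm{(L(\X)-L(\Y))\bff}_{H^{1/2}}&\le C_\epsilon\norm\bw_{H^{3/4}}\norm\bff_{H^{-1/2}}\,,\label{eq:smoothing}\\
\norm{L(\X)\bff}_{H^{1/2}}&\le C\norm\bff_{H^{1/2}}\,,&
\norm{(L(\X)-L(\Y))\bff}_{H^{1/2}}&\le C\norm\bw_{H^{3/4}}\norm\bff_{H^{1/2}}\,.\label{eq:uniform}
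\end{align}
If $\bff\in H^{-1/2}$ has mean zero, then
\begin{equation}\label{eq:coercive}
\ip{L(\X)\bff}{\bff}\ge c\norm\bff_{H^{-1/2}}^2\,.
\end{equation}
If $\epsilon\le\frac12$, then
\begin{equation}\label{eq:consistent}
\norm{(L(\Y)-L_0(\Y))\bff}_{H^{1/2}}\le C\ell^{-1}\norm\bff_{H^1}\,.
\end{equation}
\end{lemma}

\begin{proof}
Symmetry holds because the symbols are real and even. By Lemma \ref{lem:mult}, the operator $T_{a^j}$ has norm at most $C_\epsilon$ from $H^{-1/2}$ to $H^{1/2}$, and at most $C$ on $H^{1/2}$. The operator $T_{a^j-\mu_j}$ has norm at most $C\ell^{-1}$ from $H^1$ to $H^{1/2}$. The projections are bounded on all of these spaces. By \eqref{eq:product}, their difference $\P_{\bu}-\P_{\bv}=\bw\otimes\bu+\bv\otimes\bw$ has norm at most $C\norm\bw_{H^{3/4}}$ on $H^{\pm1/2}$. This proves \eqref{eq:smoothing}, \eqref{eq:uniform}, and \eqref{eq:consistent}.

For \eqref{eq:coercive}, write $\bff_1=\P_{\bu}\bff$ and $\bff_2=\P_{\bu}^\perp\bff$, so that $\bff_1+\bff_2=\bff$. Discarding the zero mode gives
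\[
\ip{L(\X)\bff}{\bff}=\sum_k\Big(a^{\rm t}(k)\abs{\wh\bff_1(k)}^2+a^{\rm n}(k)\abs{\wh\bff_2(k)}^2\Big)\ge\frac c2\sum_{k\ne0}\abs k^{-1}\abs{\wh\bff(k)}^2\,.\qedhere
\]
\end{proof}

\section{Global well-posedness}\label{sec:GWP}
In this section we prove Theorem \ref{thm:GWP}. We first show that the force controls both the tension and the curve, and we deduce the stability estimate. We then construct a solution and prove that it is unique.

\subsection{Tension estimate}
The next lemma is a purely geometric statement, in which $\epsilon$ plays no role.

\begin{lemma}[The force controls the tension and the curve]\label{lem:tension}
Let $\X\in\mc M_R\cap H^{7/2}$, and let either $\Y\in\mc M_R\cap H^{7/2}$ or $\Y=0$. For $\theta\in H^{1/2}$, set $\G=(\bw_{ss}-\theta\bu)_s$. Then
\begin{equation}\label{eq:two}
\norm\theta_{H^{1/2}}+\norm\bw_{H^{5/2}}\le C\Big(\norm\G_{H^{-1/2}}+(1+\norm\bv_{H^{5/2}})\norm\bw_{H^1}\Big)\,.
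\end{equation}
In particular, taking $\Y=0$, the force $\F=(\bu_{ss}-\tau\bu)_s$ with $\tau\in H^{1/2}$ satisfies
\begin{equation}\label{eq:one}
\norm\tau_{H^{1/2}}+\norm\bu_{H^{5/2}}\le C\big(1+\norm\F_{H^{-1/2}}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
We dot $\G$ with $\bu$, writing $\bu\cdot\bw_{sss}=\bu\cdot\bu_{sss}-\bv\cdot\bv_{sss}-\bw\cdot\bv_{sss}$ and applying \eqref{eq:constraint} to both $\bu$ and $\bv$. We also pair $\G$ with $\X$ and integrate by parts. The results are
\begin{equation}\label{eq:theta}
\theta_s=-\bu\cdot\G-\bw\cdot\bv_{sss}-\tfrac32q_s\,,\qquad \int_\T\theta\,ds=\ip{\G}{\X}-\ip{\bw_s}{\bu_s}\,,
\end{equation}
where $q=\abs{\bu_s}^2-\abs{\bv_s}^2=\abs{\bw_s}^2+2\bv_s\cdot\bw_s$. Since $\G$ has mean zero, $\abs{\ip\G\X}\le C\norm\G_{H^{-1/2}}$. Thus \eqref{eq:theta} and \eqref{eq:product} bound $\theta$ in $H^{1/2}$. The identity $\bw_{sss}=\G+(\theta\bu)_s$ then bounds $\bw$ in $H^{5/2}$, and we obtain
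\begin{equation}\label{eq:pre}
\norm\theta_{H^{1/2}}+\norm\bw_{H^{5/2}}\le C\Big(\norm\G_{H^{-1/2}}+(1+\norm\bv_{H^{5/2}})\norm\bw_{H^1}+\norm q_{H^{1/2}}\Big)\,.
\end{equation}
Using \eqref{eq:product} with $\gamma=\frac34$, then \eqref{eq:interp} and the bounds $\norm\bv_{H^1},\norm\bw_{H^1}\le C$, we find
\begin{align*}
\norm q_{H^{1/2}}&\le C\norm\bw_{H^{7/4}}\big(\norm\bw_{H^{3/2}}+\norm\bv_{H^{7/4}}\big)\\
&\le C\norm\bw_{H^1}^{1/6}\norm\bw_{H^{5/2}}^{5/6}+C\big(\norm\bv_{H^{5/2}}\norm\bw_{H^1}\big)^{1/2}\norm\bw_{H^{5/2}}^{1/2}\,.
\end{align*}
By Young's inequality, this is at most $\eta\norm\bw_{H^{5/2}}+C(\eta)(1+\norm\bv_{H^{5/2}})\norm\bw_{H^1}$ for any $\eta>0$. Inserting this in \eqref{eq:pre} with $\eta$ small gives \eqref{eq:two}.
\end{proof}

\begin{corollary}[Time integrability]\label{cor:L2}
For every solution on $[0,T]$, both $\tau$ and $\X_t$ belong to $L^2_tH^{1/2}_s$.
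\end{corollary}

\begin{proof}
By \eqref{eq:constraint}, $\ip{L(\X)\F}{(\tau\bu)_s}=\ip{\bu_t}{\tau\bu}=0$ for a.e.\ $t$. Hence
\[
c\norm\F_{H^{-1/2}}^2\le\ip{L(\X)\F}{\F}=\ip{L(\X)\F}{\X_{ssss}}\le C_\epsilon\norm\F_{H^{-1/2}}\norm\X_{H^{7/2}}\,.
\]
So $\F\in L^2_tH^{-1/2}_s$, and the claim follows from \eqref{eq:one} and \eqref{eq:smoothing}.
\end{proof}

\subsection{Stability estimate}
We now compare a solution with an arbitrary family of inextensible curves $\Y(t)$ carrying an arbitrary tension $\sigma$. In the residual below, $\sigma$ acts along the tangent of $\X$ rather than that of $\Y$. With this choice, the difference of the two forces has the form treated in Lemma \ref{lem:tension}.

\begin{proposition}[Stability]\label{prop:stability}
Let $(\X,\tau)$ solve \eqref{eq:rescaled} on $[0,T]$. Let $\Y\in L^2_tH^{7/2}_s$ and $\Y_t,\sigma\in L^2_tH^{1/2}_s$, and suppose that $\X(t),\Y(t)\in\mc M_R$ for all $t$. Define
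\[
\br=\Y_t+L(\X)(\bv_{ss}-\sigma\bu)_s\,,\qquad E=\norm\W_{L^2}^2+\norm{\W_{ss}}_{L^2}^2\,,\qquad N=1+\norm\bv_{H^{5/2}}+\norm{\Y_t}_{H^{1/2}}\,.
\]
Then $E$ is absolutely continuous, and for a.e.\ $t$,
\begin{equation}\label{eq:stability}
E'+c\big(\norm\W_{H^{7/2}}^2+\norm{\tau-\sigma}_{H^{1/2}}^2\big)\le C\big(N^2E+\norm\br_{H^{1/2}}^2\big)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta=\tau-\sigma$, and define the relative force $\G=(\bw_{ss}-\theta\bu)_s$. Then
\[
\W_t=-L(\X)\G-\br\,,\qquad \W_{ssss}=\G+(\theta\bu)_s\,.
\]
The constraints $\bu\cdot\bu_t=\bv\cdot\bv_t=0$ give $\bu\cdot\bw_t=-\bw\cdot\bv_t$, and therefore
\[
\ip{\W_t}{(\theta\bu)_s}=-\ip{\bw_t}{\theta\bu}=\ip{\bv_t}{\theta\bw}\,.
\]
By Corollary \ref{cor:L2} and the Lions--Magenes lemma, $\frac12E'=\ip{\W_t}{\W_{ssss}+\W}$. We thus have the identity
\begin{equation}\label{eq:relative}
\tfrac12E'+\ip{L(\X)\G}{\G}=-\ip\br{\G+\W}-\ip\G{L(\X)\W}+\ip{\bv_t}{\theta\bw}\,.
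\end{equation}
Put $D=\norm\G_{H^{-1/2}}$. Since $E^{1/2}$ is equivalent to $\norm\W_{H^2}$, Lemma \ref{lem:tension} yields
\begin{equation}\label{eq:recover}
\norm\theta_{H^{1/2}}+\norm\W_{H^{7/2}}\le C\big(D+NE^{1/2}\big)\,.
\end{equation}
By \eqref{eq:uniform} and \eqref{eq:product}, the three terms on the right of \eqref{eq:relative} are bounded by
\[
C\norm\br_{H^{1/2}}(D+E^{1/2})\,,\qquad CDE^{1/2}\,,\qquad CNE^{1/2}\norm\theta_{H^{1/2}}\,,
\]
respectively. As $\G$ has mean zero, \eqref{eq:coercive} and \eqref{eq:recover} now give
\[
\tfrac12E'+cD^2\le C\big(\norm\br_{H^{1/2}}+NE^{1/2}\big)\big(D+NE^{1/2}\big)\,.
\]
Young's inequality and one more use of \eqref{eq:recover} prove \eqref{eq:stability}.
\end{proof}

\subsection{Existence}\label{subsec:existence}
We discretize in time, freezing the operator $L$ during each step.

\begin{lemma}[One time step]\label{lem:step}
Given $\X^0\in\mc M$ and $h>0$, there exist $\X\in\mc M\cap H^{7/2}$ and $\tau\in H^{1/2}$ such that $\F=(\X_{sss}-\tau\X_s)_s$ satisfies
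\begin{equation}\label{eq:step}
\X-\X^0=-hL(\X^0)\F\,,\qquad \norm{\X_{ss}}_{L^2}^2+h\ip{L(\X^0)\F}{\F}\le\norm{\X^0_{ss}}_{L^2}^2\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Minimization.} By \eqref{eq:smoothing} and \eqref{eq:coercive}, the form $B(\bff,\bm g)=\ip{L(\X^0)\bff}{\bm g}$ is an equivalent inner product on the mean-zero subspace of $H^{-1/2}$. The Riesz theorem provides a bounded linear map $A$ from $H^{1/2}$ into this subspace such that $B(A\V,\bm g)=\ip\V{\bm g}$ for all mean-zero $\bm g$. In other words, $L(\X^0)A\V-\V$ is constant. Since $A$ annihilates constants, the functional
\[
J(\X)=\frac12\norm{\X_{ss}}_{L^2}^2+\frac1{2h}B\big(A(\X-\X^0),A(\X-\X^0)\big)
\]
is invariant under translations of $\X$. A minimizing sequence for $J$ in $\mc M$ may thus be taken to have mean zero. It is then bounded in $H^2$, and a subsequence converges weakly in $H^2$ and strongly in $C^1$ to a minimizer $\X\in\mc M$.

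Set $\F=-h^{-1}A(\X-\X^0)$. Then $\X-\X^0+hL(\X^0)\F$ is constant, and we translate $\X$ to make it vanish. The inequality in \eqref{eq:step} is the statement $J(\X)\le J(\X^0)$.

\emph{The tension.} The constraint map $\Phi(\X)=\frac12(\abs{\X_s}^2-1)$ is smooth from $H^2$ to $H^1$, and $D\Phi(\X)\bm\phi=\bu\cdot\bm\phi_s$. To see that this derivative is onto, note first that the matrix $\int_\T\P_{\bu}^\perp\,ds$ is positive definite. Otherwise the continuous unit vector $\bu$ would be parallel to a fixed vector, hence constant, although its mean is zero. Given $g\in H^1$, we can therefore choose $\bm b\in\R^3$ so that $g\bu+\P_{\bu}^\perp\bm b$ has mean zero. A primitive $\bm\phi\in H^2$ of this function satisfies $\bu\cdot\bm\phi_s=g$.

Since $DJ(\X)\bm\phi=\ip{\X_{ssss}-\F}{\bm\phi}$, the multiplier rule gives $\tau\in H^{-1}$ with $\F=(\bu_{ss}-\tau\bu)_s$.

\emph{Regularity.} The distribution $\bm Z=\bu_{ss}-\tau\bu$ lies in $H^{1/2}$, because $\bm Z_s=\F\in H^{-1/2}$. By \eqref{eq:constraint},
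\[
\tau=-\abs{\bu_s}^2-\bu\cdot\bm Z\,,\qquad \bu_{ss}=\bm Z+\tau\bu\,.
\]
These formulas first give $\tau,\bu_{ss}\in L^1$, so $\bu_s\in L^\infty$. They then give $\tau,\bu_{ss}\in L^2$, so $\abs{\bu_s}^2\in H^1$. Finally, they give $\tau,\bu_{ss}\in H^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GWP}: existence]
Let $R=\norm{\X^{\rm in}_{ss}}_{L^2}$ and $0<h\le1$. Starting from $\X^0=\X^{\rm in}$, iterate Lemma \ref{lem:step} to obtain $(\X^n,\tau^n,\F^n)$ for all $n\ge1$. Summing the inequalities \eqref{eq:step} and using \eqref{eq:coercive}, we find
\[
\X^n\in\mc M_R\,,\qquad \sum_{n\ge1}h\norm{\F^n}_{H^{-1/2}}^2\le C\,.
\]
For $(n-1)h<t\le nh$, put $(\X_h,\tau_h,\F_h)=(\X^n,\tau^n,\F^n)$ and $\X_h^-=\X^{n-1}$. Let $\wt\X_h$ be the piecewise linear function of time with $\wt\X_h(nh)=\X^n$. Then
\begin{equation}\label{eq:discrete}
\p_t\wt\X_h=-L(\X_h^-)\F_h\,,\qquad \F_h=\p_s\big(\p_s^3\X_h-\tau_h\p_s\X_h\big)\,.
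\end{equation}

Fix $T<\infty$. All bounds below hold on $[0,T]$, uniformly in $h$. By \eqref{eq:smoothing}, $\p_t\wt\X_h$ is bounded in $L^2_tH^{1/2}_s$. Hence $\wt\X_h$ is bounded in $C^{1/2}_tH^{1/2}_s$, and therefore also in $L^\infty_tH^2_s$. By interpolation it is equicontinuous with values in $H^{7/4}$. Moreover, by \eqref{eq:one}, $\X_h$ is bounded in $L^2_tH^{7/2}_s$ and $\tau_h$ is bounded in $L^2_tH^{1/2}_s$.

The Arzel\`a--Ascoli theorem, weak compactness, and a diagonal argument now yield a sequence $h\to0$ along which, for every $T$,
\begin{gather*}
\wt\X_h,\ \X_h,\ \X_h^-\to\X\quad\text{in }L^\infty_tH^{7/4}_s\,,\\
\X_h\rightharpoonup\X\quad\text{in }L^2_tH^{7/2}_s\,,\qquad \tau_h\rightharpoonup\tau\quad\text{in }L^2_tH^{1/2}_s\,.
\end{gather*}
The three interpolants have the same limit by equicontinuity. In particular, $\X(0)=\X^{\rm in}$ and $\X(t)\in\mc M_R$ for all $t$.

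Since $\p_s\X_h\to\X_s$ in $L^\infty_tH^{3/4}_s$, estimate \eqref{eq:product} shows that $\F_h\rightharpoonup(\X_{sss}-\tau\X_s)_s$ in $L^2_tH^{-1/2}_s$. For the same reason, \eqref{eq:smoothing} shows that $L(\X_h^-)\to L(\X)$ in the operator norm from $H^{-1/2}$ to $H^{1/2}$, uniformly in $t$. We may thus pass to the limit in \eqref{eq:discrete} and obtain \eqref{eq:rescaled}. Finally, $\X_t\in L^2_tH^{1/2}_s$, so the Lions--Magenes lemma gives $\X\in C_tH^2_s$.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:GWP}: uniqueness and dependence on the data]
Let $(\X,\tau)$ and $(\Y,\sigma)$ be any two solutions on $[0,T]$. Both curves remain in some $\mc M_R$, and Proposition \ref{prop:stability} applies by Corollary \ref{cor:L2}. With $\F_Y=(\bv_{ss}-\sigma\bv)_s$, the residual is
\[
\br=\big(L(\X)-L(\Y)\big)\F_Y-L(\X)(\sigma\bw)_s\,.
\]
By \eqref{eq:smoothing} and \eqref{eq:product},
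\[
\norm\br_{H^{1/2}}\le C_\epsilon\big(\norm\bv_{H^{5/2}}+\norm\sigma_{H^{1/2}}\big)E^{1/2}\,.
\]
The right hand side of \eqref{eq:stability} is therefore at most $\kappa(t)E$, where
\[
\kappa=C_\epsilon\big(1+\norm\bv_{H^{5/2}}^2+\norm\sigma_{H^{1/2}}^2\big)\in L^1(0,T)\,.
\]
Gr\"onwall's inequality gives
\[
E(t)+c\int_0^t\big(\norm\W_{H^{7/2}}^2+\norm{\tau-\sigma}_{H^{1/2}}^2\big)\,dt'\le E(0)\exp\Big(\int_0^t\kappa\,dt'\Big)\,.
\]
This proves uniqueness of both the curve and the tension. Every solution is thus the one constructed in section \ref{subsec:existence}. For that solution, $\norm\kappa_{L^1(0,T)}$ is bounded in terms of $\epsilon$, $T$, and the $H^2$ norms of the data, which proves the Lipschitz dependence.
\end{proof}

\section{Convergence to resistive force theory dynamics}\label{sec:RFT}
We prove Theorem \ref{thm:RFT} by applying Proposition \ref{prop:stability} to the solution $(\Y,\sigma)$ of \eqref{eq:RFT}.

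\subsection{Setup}
Let $\epsilon\le\frac12$ and $R=\norm{\Y_{ss}}_{L^\infty_tL^2_s}$. Then $\Y(t)\in\mc M_R$, and $\X(t)\in\mc M_R$ by Theorem \ref{thm:GWP}. In this section, $C$ may also depend on $\norm\Y_{L^\infty_tH^4_s}$. We again write $\F_Y=(\bv_{ss}-\sigma\bv)_s$, so that $\Y_t=-L_0(\Y)\F_Y$. The following bounds on the limiting solution are known (compare \cite[Lemma 3.3]{AO}), and we include the short proof.

\begin{lemma}[Regularity of the limiting force]\label{lem:RFT}
For a.e.\ $t$,
\[
\norm\sigma_{H^2}\le C\,,\qquad \norm{\F_Y}_{H^1}+\norm{\Y_t}_{H^1}\le C\big(1+\norm\Y_{H^5}\big)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:RFT}, the constraint $\bv\cdot\bv_t=0$ reads $2(\bv\cdot\F_Y)_s=\bv_s\cdot\F_Y$. Using \eqref{eq:constraint}, we rewrite this as
\begin{equation}\label{eq:sigma}
-2\sigma_{ss}+\abs{\bv_s}^2\sigma=g\,,\qquad g:=\bv_s\cdot\bv_{sss}+3\big(\abs{\bv_s}^2\big)_{ss}\,,
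\end{equation}
where $\norm g_{L^2}\le C$. Since $\bv$ is a unit vector with mean zero, Poincar\'e's inequality gives $\norm{\bv_s}_{L^2}\ge1$. Hence
\[
\norm\sigma_{L^\infty}^2\le2\min_\T\sigma^2+2\norm{\sigma_s}_{L^2}^2\le2\int_\T\big(\abs{\bv_s}^2\sigma^2+2\sigma_s^2\big)\,ds=2\ip g\sigma\,.
\]
It follows that $\norm\sigma_{L^\infty}\le2\norm g_{L^2}$, and then \eqref{eq:sigma} bounds $\sigma_{ss}$ in $L^2$. The bounds on $\F_Y$ and $\Y_t$ follow from \eqref{eq:product}.
\end{proof}

\subsection{Energy bound for the difference}
\begin{proof}[Proof of Theorem \ref{thm:RFT}]
By Lemma \ref{lem:RFT}, Proposition \ref{prop:stability} applies, with $N\le C(1+\norm\Y_{H^5})$. The residual is
\[
\br=\big(L(\Y)-L_0(\Y)\big)\F_Y+\big(L(\X)-L(\Y)\big)\F_Y-L(\X)(\sigma\bw)_s\,.
\]
We estimate the first term by \eqref{eq:consistent} and the other two by \eqref{eq:uniform}, which gives
\[
\norm\br_{H^{1/2}}\le C\norm{\F_Y}_{H^1}\big(\ell^{-1}+E^{1/2}\big)+C\norm\sigma_{H^2}\norm\bw_{H^{3/2}}\,.
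\]
By \eqref{eq:interp}, $\norm\bw_{H^{3/2}}^2\le\eta\norm\W_{H^{7/2}}^2+C(\eta)E$ for any $\eta>0$. Choosing $\eta$ small and using Lemma \ref{lem:RFT}, we deduce from \eqref{eq:stability} that
\[
E'+c\norm\W_{H^{7/2}}^2\le\kappa(t)\big(E+\ell^{-2}\big)\,,\qquad \kappa=C\big(1+\norm\Y_{H^5}^2\big)\,.
\]
Neither $c$ nor $\kappa\in L^1(0,T)$ depends on $\epsilon$. Since $E(0)=0$, Gr\"onwall's inequality yields
\[
E(t)+c\int_0^t\norm\W_{H^{7/2}}^2\,dt'\le\ell^{-2}\exp\Big(\int_0^T\kappa\,dt'\Big)\,,\qquad 0\le t\le T\,.
\]
As $\ell=\abs{\log\epsilon}$, this proves \eqref{eq:rate}.
\end{proof}

\end{document}
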